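\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\kb}{{\boldsymbol{k}}}
\newcommand{\lb}{{\boldsymbol{\ell}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\mass}{\mathsf{m}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{#1}}.}

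\title[Long time stability of NLW by a single weighted norm]
{Long time stability of NLW on the $d$-dimensional torus by a single weighted norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernier, Faou and Gr\'ebert on the long
time behavior of small solutions of weakly non resonant Hamiltonian PDEs on
$\T^d$, such as the nonlinear wave equation with almost any mass. We use one
Fourier weight, which is constant on a long range of frequencies, and show that
the associated norm is almost conserved. This controls the low and the high modes
at once, and the same computation controls the super-actions. The normal form is
only used as an identity between polynomials, and no change of variables is
performed. The proof also requires less regularity than the original one.
\end{abstract}

\maketitle
\tableofcontents

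\section{Introduction}

We are concerned with the small real solutions of the nonlinear wave equation
\begin{equation}\tag{NLW}\label{nlw}
u_{tt}-\Delta u+\mass u+f(u)=0,\qquad x\in\T^d=(\R/2\pi\Z)^d,
\end{equation}
where $\mass>0$, $f\in\mathcal C^\infty(\R,\R)$ and $f(0)=f'(0)=0$. Their long time
behavior depends on the small divisors $\pm\omega_{a_1}\pm\dots\pm\omega_{a_m}$
formed with the frequencies $\omega_a=\sqrt{|a|^2+\mass}$.

When $d=1$, for almost every mass, the non trivial divisors are bounded below by a
negative power of the third largest index. A Birkhoff normal form then shows that
data of size $\eps$ in a high Sobolev space keep this size for times $\eps^{-r}$,
with $r$ arbitrary \cite{Bam03,BG06}. The same holds on Zoll manifolds
\cite{BDGS07}. On $\T^d$ with $d\geq2$, the available bounds involve the largest
indices \cite{DS04,Del09}, and the interaction of two high modes of opposite signs
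cannot be removed. Bernier, Faou and Gr\'ebert discovered that stability persists
if one accepts a loss of derivatives.

\begin{theorem}[{\cite[Theorem 1.2]{BFG}}]\label{thm-nlw}
Let $r\geq2$ and $s>d/2$. For almost every $\mass>0$ there are $s_*$ and
$\eps_0>0$ such that, for $\eps<\eps_0$, the solutions of \eqref{nlw}
satisfy\footnote{The norms are normalized so as to be invariant under the linear
flow, see \eqref{nlwnorm}. Another normalization only changes the factor $2$.}
$$
\|(u,\dot u)(0)\|_{H^{s_*}\times H^{s_*-1}}\leq\eps
\quad\Longrightarrow\quad
\sup_{|t|\leq\eps^{-r}}\|(u,\dot u)(t)\|_{H^{s}\times H^{s-1}}\leq2\eps .
$$
\end{theorem}

They deduce this from their main result \cite[Theorem 2.9]{BFG}, an abstract
theorem which bounds the low modes in a high norm $H^s$, bounds the high modes in a
low norm $H^{s_0}$, and shows that the low super-actions are almost constant. Its
proof builds a symplectic change of variables and estimates it, together with the
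new vector field, in mixed Sobolev norms. The two groups of modes are then followed
in a coupled bootstrap. The high modes require an $L^2$ estimate, a commutator
estimate, an interpolation and a nonlinear Gronwall lemma.

The closest later work is that of Bambusi, Bernier, Gr\'ebert and Imekraz
\cite{BBGI}, who extend the method to arbitrary compact manifolds without boundary
(see \cite{SLD} for manifolds with boundary). They simplify it by giving up the
mixed norms, so that their theorem bounds the solution in the low norm only. Their
argument still relies on a Birkhoff normal form procedure and on a gain of
derivatives in brackets with Sobolev norms.

In this paper we obtain all three conclusions of the abstract theorem from one
energy estimate. Given two thresholds $1\ll M\ll L$, we measure the Fourier
coefficients $\xi_a$ of the solution by $\sum_a w(\jp a)^2|\xi_a|^2$, where
\begin{equation}\label{plateau}
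w(x)=\begin{cases}
x^{s}&\text{if } x\leq M,\\
M^{s}&\text{if } M\leq x\leq L,\\
M^{s}(x/L)^{s_0}&\text{if } x\geq L.
\end{cases}
\end{equation}
Taking the Poisson bracket with this quantity multiplies a monomial by
$i\sum_l\pm w(\jp{a_l})^2$. The point is that this factor is relatively small
\emph{whenever the divisor of the monomial is small} (Lemma \ref{key}). This
includes the case of two high modes of opposite signs, because beyond $M$ the
logarithmic derivative of $w$ is at most $s_0/L$. So no interaction is left to be
analyzed, and a polynomial correction makes the weighted norm almost constant along
the original flow. Apart from local existence and Taylor's formula, the only
analytic tool is the Cauchy--Schwarz inequality.

The resulting statement, Theorem \ref{main}, is somewhat stronger than the original
one. For instance, the condition $s-s_0\geq6r^2\alpha(3r)+2dr$ becomes
$s-s_0>4r\alpha(3r)$. It also corrects a constant in the super-action estimate of
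\cite{BFG}, which cannot hold as printed for the first few modes (Remark
\ref{constant}).

Several ingredients are borrowed. The classification of the monomials by their high
modes, and the insight that a pair of opposite signs is harmless, come from
\cite{BFG}. The Lipschitz bound on $\log w$ is what remains here of their
commutator estimate. That three high modes are negligible goes back to
\cite{Bam03}. The weight \eqref{plateau} glues together the multipliers of the
$I$-method and of the upside-down $I$-method \cite{CKSTT,Soh11}, each of which has
been combined with normal forms \cite{Bou04,CKO12}. Working with approximate
integrals rather than new coordinates is classical \cite{GG78}, and was done for
reversible PDEs in \cite{FG10}. Our contribution is the observation that, with the
weight \eqref{plateau}, the theorem reduces to one pointwise inequality.

\section{Abstract statement}

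\subsection{Hamiltonian formalism}

The setting is that of \cite{BFG}. We write $\jp a^2=1+|a|^2$, and $\ell^2_s$ is the
space of the sequences $\xi\in\C^{\Z^d}$ with
$\|\xi\|_s^2=\sum_a\jp a^{2s}|\xi_a|^2<\infty$. We denote by $\xi_{\leq N}$ and
$\xi_{>N}$ the restrictions of $\xi$ to $\jp a\leq N$ and to $\jp a>N$. A real
Hamiltonian $H$ generates the system
\begin{equation}\label{system}
\dot\xi_a=X_H(\xi)_a:=-i\,\partial_{\bar\xi_a}H(\xi),\qquad a\in\Z^d,
\end{equation}
and the Poisson bracket is
$$
\{F,G\}=-i\sum_{a\in\Z^d}\big(\partial_{\xi_a}F\,\partial_{\bar\xi_a}G
-\partial_{\bar\xi_a}F\,\partial_{\xi_a}G\big).
$$
We write $P\in\Hc_s$ if, on a neighborhood of the origin in $\ell^2_s$, the maps $P$
and $X_P$ are $\mathcal C^\infty$ with values in $\R$ and $\ell^2_s$ respectively.

\subsection{Polynomial Hamiltonians}

For $j=(\delta,a)\in\{\pm1\}\times\Z^d$ we set $\bar j=(-\delta,a)$ and
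$\jp j=\jp a$. We let $z_j=\xi_a$ if $\delta=1$ and $z_j=\bar\xi_a$ if $\delta=-1$.
For a multi-index $\kb=(k_1,\dots,k_m)$ with $k_l=(\delta_l,a_l)$, we write
$z_\kb=z_{k_1}\cdots z_{k_m}$, and $\mu_1(\kb)\geq\mu_2(\kb)\geq\cdots$ are the
numbers $\jp{k_l}$ in nonincreasing order. By convention $\mu_3(\kb)=1$ if $m=2$. The
set of the multi-indices of length $m$ with zero momentum, $\sum_l\delta_la_l=0$, is
denoted by $\M_m$.

A \emph{homogeneous polynomial} of degree $m\geq2$ is a formal sum
$Q=\sum_{\kb\in\M_m}Q_\kb z_\kb$ whose coefficients $Q_\kb\in\C$ are symmetric in
$k_1,\dots,k_m$. We set $\|Q\|_\infty=\sup_\kb|Q_\kb|$, which may be infinite. A
\emph{polynomial} is a finite sum of homogeneous ones. If $F$ and $G$ are
homogeneous of degrees $m$ and $m'$, then
\begin{equation}\label{bracket}
\{F,G\}=-i\,mm'\sum_{(\kb,\lb)\in\M_{m+m'-2}}
\Big(\sum_{j=(\delta,a)}\delta\,F_{(\kb,j)}\,G_{(\bar j,\lb)}\Big)z_\kb z_\lb ,
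\end{equation}
where $\kb$ and $\lb$ have lengths $m-1$ and $m'-1$. The inner sum has only two
terms, since the momentum condition determines $\delta a$. The coefficients of
$\{F,G\}$ are obtained by symmetrizing \eqref{bracket}, so each of them involves
finitely many coefficients of $F$ and $G$. Hence the bracket is always defined, and
the Jacobi identity follows from the finite dimensional one.

For a real sequence $g=(g_a)_{a\in\Z^d}$ we set
$$
I_g=\sum_{a\in\Z^d}g_a|\xi_a|^2,\qquad
g(\kb)=\delta_1g_{a_1}+\dots+\delta_mg_{a_m}.
$$
The polynomials $I_g$ commute with each other, and
\begin{equation}\label{diag}
\{I_g,z_\kb\}=i\,g(\kb)\,z_\kb .
\end{equation}

\subsection{Non resonance condition}

A multi-index is \emph{resonant} if its entries can be grouped in pairs $(1,a)$,
$(-1,b)$ with $\jp a=\jp b$.

\begin{definition}\label{defNR}
A real sequence $\omega=(\omega_a)_{a\in\Z^d}$ is non resonant if there are numbers
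$\gamma_m>0$ and nondecreasing exponents $\alpha(m)>0$ such that, for all $m\geq3$,
$M\geq1$ and $\kb\in\M_m$, the bound
$$
|\omega(\kb)|\geq\gamma_mM^{-\alpha(m)}
$$
holds in each of the following cases:
\begin{itemize}
\item[(H1)] no entry of $\kb$ satisfies $\jp{k_l}>M$, and $\kb$ is not resonant;
\item[(H2)] exactly one entry satisfies $\jp{k_l}>M$;
\item[(H3)] exactly two entries satisfy $\jp{k_l}>M$, and they have the same sign.
\end{itemize}
\end{definition}

Since reversing all the signs does not change $|\omega(\kb)|$, this is
\cite[Definition 2.6]{BFG}, restricted to zero momentum and to $m\geq3$.

\subsection{Statement}

We fix $s_0>d/2$.

\begin{hypothesis}\label{hyp}
The Hamiltonian is $H=H_2+P$, where $H_2=I_\omega$ with $\omega$ non resonant, and
$P\in\Hc_{s_0}$ vanishes to order at least $3$ at the origin. The terms $P_m$,
$m\geq3$, of its Taylor expansion are homogeneous polynomials with
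$\|P_m\|_\infty<\infty$.
\end{hypothesis}

This is \cite[Hypothesis 2.8]{BFG} with the conventions of its proof made
explicit.\footnote{In \cite{BFG}, the form of the $P_m$ and the monotonicity of
$\alpha$ are used in Section 4. The index of the class $\Hc$ is left unspecified in
the hypothesis, but Section 5 estimates the Taylor remainder along solutions whose
high modes are only bounded in $\ell^2_{s_0}$.}
Solutions of \eqref{system} are understood in the Duhamel sense, as continuous
curves in $\ell^2_{s_0}$. Since $X_P$ is Lipschitz near the origin, a solution with
small initial datum is unique, and can be continued as long as it stays in a fixed
small ball of $\ell^2_{s_0}$. Its super-actions are
$$
J_a(t)=\sum_{\jp b=\jp a}|\xi_b(t)|^2 .
$$

\begin{theorem}\label{main}
Let $H$ satisfy Hypothesis \ref{hyp}. Let $r\geq2$, with $3r$ an integer, and assume
that
\begin{equation}\label{conds}
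s-s_0>4r\alpha(3r).
\end{equation}
There are $\eps_0,K>0$ such that the following holds for $0<\eps<\eps_0$, with
$$
N=\eps^{-\frac r{s-s_0}}\qquad\text{and}\qquad T=\eps^{-\frac r{s_0+1}}.
$$
\begin{itemize}
\item[(i)] If $\|\xi(0)\|_s\leq\eps$, the solution of \eqref{system} exists for
$|t|\leq T$ and satisfies
\begin{equation}\label{norms}
\|\xi(t)_{\leq N}\|_s^2+\eps^{-2r}\|\xi(t)_{>N}\|_{s_0}^2\leq4\eps^2 .
\end{equation}
\item[(ii)] If $\|\xi(0)\|_{2s}\leq\eps$, then moreover, for $\jp a\leq N$ and
$|t|\leq T$,
\begin{equation}\label{actions}
|J_a(t)-J_a(0)|\leq\big(1+K\|P_3\|_\infty\big)\,\eps^3\jp a^{-3s}.
\end{equation}
\end{itemize}
\end{theorem}

In \cite[Theorem 2.9]{BFG} it is assumed that $s-s_0\geq6r^2\alpha(3r)+2dr$ and
$\|\xi(0)\|_{2s}\leq\eps$, so both (i) and (ii) apply. The bounds
$\|\xi(t)_{\leq N}\|_s\leq2\eps$ and $\|\xi(t)_{>N}\|_{s_0}\leq\eps^r$ stated there
follow from \eqref{norms}.

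\begin{remark}\label{constant}
The super-action estimate is printed in \cite{BFG} with the right-hand side
$\eps^3\jp a^{-2s}$. It follows from \eqref{actions} as soon as
$\jp a^s\geq1+K\|P_3\|_\infty$. This covers every $a$ if $P_3=0$, and in general
every $a$ outside a finite set independent of $\eps$. On that set we obtain it up to
a constant factor, which cannot be avoided. Indeed, take
$P=\lambda(\xi_0+\bar\xi_0)^3$, with $\xi_0(0)=\eps$ and all other modes equal to
zero. We have $\omega_0\neq0$ by (H1), and $\xi_0(t)=-\eps+\mathcal O(\eps^2)$ at time
$t=\pi/|\omega_0|$. The conservation of $H$ then gives
$$
J_0(t)-J_0(0)=16\lambda\,\omega_0^{-1}\eps^3+\mathcal O(\eps^4),
$$
and $\lambda$ is arbitrary.
\end{remark}

\begin{corollary}\label{cor}
Let $H$ satisfy Hypothesis \ref{hyp} and let $r\geq2$. There are $s_*$ and $\eps_0>0$
such that, for $\eps<\eps_0$, the bound $\|\xi(0)\|_{s_*}\leq\eps$ implies
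$\|\xi(t)\|_{s_0}\leq2\eps$ for $|t|\leq\eps^{-r}$.
\end{corollary}

\begin{proof}
Apply (i) with $r'=\lceil r(s_0+1)\rceil$ and $s_*=s_0+4r'\alpha(3r')+1$ in place of
$r$ and $s$. The left-hand side of \eqref{norms} is at least $\|\xi(t)\|_{s_0}^2$.
\end{proof}

\section{Application to (NLW) on \texorpdfstring{$\T^d$}{the torus}}

Let $\omega_a=\sqrt{|a|^2+\mass}$, let $u_a$ be the Fourier coefficients of $u$, and
set $\xi_a=(\omega_a^{1/2}u_a+i\omega_a^{-1/2}\dot u_a)/\sqrt2$. We equip
$H^s\times H^{s-1}$ with the norm given by
\begin{equation}\label{nlwnorm}
\|(u,\dot u)\|_{H^s\times H^{s-1}}^2
=\frac12\sum_a\jp a^{2s-1}\big(\omega_a|u_a|^2+\omega_a^{-1}|\dot u_a|^2\big)
=\|\xi\|_{s-1/2}^2 .
\end{equation}
If $F$ is the primitive of $f$ vanishing at $0$, then \eqref{nlw} is the system
\eqref{system} with $H=I_\omega+P$ and
$$
P(\xi)=\frac1{(2\pi)^d}\int_{\T^d}F\Big(\sum_a
\frac{\xi_ae^{ia\cdot x}+\bar\xi_ae^{-ia\cdot x}}{\sqrt{2\omega_a}}\Big)\,\dd x .
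$$
For every $s_0>d/2$ the map $u\mapsto f(u)$ is smooth on $H^{s_0}$, so
$P\in\Hc_{s_0}$. The coefficient of $P_m$ at $\kb\in\M_m$ is
$\frac1{m!}F^{(m)}(0)\prod_l(2\omega_{a_l})^{-1/2}$, which is bounded. For the
frequencies we rely on the same arithmetic result as \cite{BFG}.

\begin{proposition}[{\cite[Theorem 2.1.1]{Del09}, see also \cite{DS04}}]
For almost every $\mass>0$ and every $m\geq3$, there are $c,\beta>0$ such that
$|\omega(\kb)|\geq c\,\mu_1(\kb)^{-\beta}$ for all $\kb\in\M_m$ which are not
resonant.
\end{proposition}

This gives (H1). In the cases (H2) and (H3), $\kb$ is not resonant and
$|\omega(\kb)|\geq C^{-1}\mu_1(\kb)-CM$, where $C$ depends on $m$ and $\mass$. So
either $|\omega(\kb)|\geq1$, or $\mu_1(\kb)\leq C(C+1)M$ and the proposition gives
the required bound. Hence Hypothesis \ref{hyp} holds for almost every mass and every
$s_0>d/2$. Theorem \ref{main} thus applies to \eqref{nlw}, and Theorem
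\ref{thm-nlw} follows from Corollary \ref{cor} with $s_0=s$.

\section{Normal form}\label{secNF}

This section is purely algebraic and does not use the non resonance condition. It
contains the formal part of the usual Birkhoff procedure (see for instance
\cite{BG06,FG13}). Given $n\geq3$ and $\kappa\in(0,1]$, we measure a polynomial by
$$
[Q]=\sup_{m\geq2}\ \sup_{\kb\in\M_m}\kappa^{m-2}|Q_\kb| .
$$
The constants $C$ may depend on $P$ and on the degrees, but not on $\kappa$. The
exponents $m-2$ add up in a bracket, so \eqref{bracket} gives
\begin{equation}\label{bracket1}
[\{F,G\}]\leq C[F][G].
\end{equation}
We write $P_{\leq p}=P_3+\dots+P_p$ and note that $[P_{\leq p}]\leq C\kappa$.

The polynomials having only terms of degree $>n$ form an ideal for the bracket.
Hence the polynomials of degree at most $n$ form a Lie algebra for the bracket
$\{\cdot,\cdot\}_n$ in which such terms are discarded. If $\chi$ is homogeneous of
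degree at least $3$, the derivation $\ad_\chi=\{\cdot,\chi\}_n$ raises the degree.
So $e^{\ad_\chi}$ is a finite sum, and it is an automorphism of this Lie algebra,
with inverse $e^{-\ad_\chi}$.

\begin{proposition}\label{NF}
There are homogeneous polynomials $\chi_m$ of degree $m=3,\dots,n$, with
$[\chi_m]\leq C$, such that $\tau=e^{\ad_{\chi_n}}\cdots e^{\ad_{\chi_3}}$ satisfies
$$
\tau(H_2+P_{\leq n})=H_2+Z,
$$
where $Z$ has no quadratic term, $[Z]\leq C\kappa$, and $Z_\kb=0$ whenever
$|\omega(\kb)|\geq\kappa$.
\end{proposition}

\begin{proof}
Suppose that we have reached $H_2+Q$, where $Q$ has no quadratic term,
$[Q]\leq C\kappa$, and the terms of $Q$ of degree $<m$ have the required support.
For $m=3$ this holds with $Q=P_{\leq n}$. Set
\begin{equation}\label{chi}
\chi_m=\sum_{\kb\in\M_m,\ |\omega(\kb)|\geq\kappa}\frac{i\,Q_\kb}{\omega(\kb)}\,z_\kb .
\end{equation}
Then $[\chi_m]\leq C$. By \eqref{diag}, $-\{H_2,\chi_m\}$ is the sum of the terms
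$Q_\kb z_\kb$ over the same set of indices, so $[\{H_2,\chi_m\}]\leq C\kappa$. We
have $e^{\ad_{\chi_m}}(H_2+Q)=H_2+Q'$ with
$$
Q'=e^{\ad_{\chi_m}}Q+\sum_{l\geq1}\frac1{l!}\ad_{\chi_m}^{\,l-1}\{H_2,\chi_m\},
$$
and $[Q']\leq C\kappa$ by \eqref{bracket1}. In degrees $\leq m$, $Q'$ coincides with
$Q+\{H_2,\chi_m\}$, which has the required support. This completes the induction.
\end{proof}

\section{Proof of the main Theorem}

From now on $\eps$ is small, and the constants $C$ do not depend on it. Let $\rho=s$
in case (i) and $\rho=2s$ in case (ii), so that $\|\xi(0)\|_\rho\leq\eps$. We set
$n=3r$, $\alpha=\alpha(n)$, $\gamma=\min(1,\gamma_3,\dots,\gamma_n)$ and
$$
M=N^2,\qquad \kappa=\gamma M^{-\alpha},\qquad
\eta=\eps^{r/\max(1,s_0)},\qquad L=M/\eta .
$$
We will use that $N^{s-s_0}=\eps^{-r}$ and that
\begin{equation}\label{param}
\eps^r\leq\min(\eta,\eta^{s_0}),\qquad
\lim_{\eps\to0}\eta T=0,\qquad \lim_{\eps\to0}\eps\kappa^{-2}=0 .
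\end{equation}
The last limit is the assumption \eqref{conds}. In particular we may assume that
$\eps/\kappa\leq\eps^{1/2}$.

For $x\geq1$ we define
$$
w(x)=\min(x,M)^\rho\max(1,x/L)^{s_0},\qquad v(x)=\min(x,N)^{s-s_0},
$$
and we set $\|\xi\|_w^2=\sum_aw(\jp a)^2|\xi_a|^2$. Both functions are nondecreasing
and equal to $1$ at $x=1$. They are continuous and piecewise powers with exponents at
most $\rho$, so
\begin{equation}\label{doubling}
w(\lambda x)\leq\lambda^\rho w(x),\qquad v(\lambda x)\leq\lambda^\rho v(x)
\qquad(\lambda\geq1).
\end{equation}
Moreover
\begin{equation}\label{compare}
x^{s_0}v(x)\leq w(x)\leq\min\big(x^\rho,\,M^\rho x^{s_0}\big).
\end{equation}
Only the lower bound for $x\geq M$ needs a comment. In that range,
$$
w(x)\geq M^{s}(x/L)^{s_0}=\eps^{-2r}\eta^{s_0}x^{s_0}\geq\eps^{-r}x^{s_0}=x^{s_0}v(x).
$$
By \eqref{compare}, the left-hand side of \eqref{norms} is at most $\|\xi(t)\|_w^2$,
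and $\|\xi(0)\|_w\leq\eps$. To prove (i), it thus suffices to show that
$\|\xi(t)\|_w$ stays below $2\eps$.

The corresponding norm on polynomials is
$$
[Q]_\Theta=\sup_{m\geq2}\ \sup_{\kb\in\M_m}\kappa^{m-2}\frac{|Q_\kb|}{\Theta(\kb)},
\qquad\text{where}\qquad
\Theta(\kb)=w(\mu_1(\kb))^2\,v(\mu_3(\kb)).
$$

\begin{lemma}\label{tools}
With constants depending only on $d,s_0,s$ and the degrees, we have
\begin{equation}\label{bracket2}
[\{F,G\}]_\Theta\leq C[F]_\Theta[G]
\end{equation}
and, if $z^1,\dots,z^m$ are associated with $\xi^1,\dots,\xi^m\in\ell^2_{s_0}$,
\begin{equation}\label{multi}
\sum_{\kb\in\M_m}\Theta(\kb)\,|z^1_{k_1}\cdots z^m_{k_m}|
\leq C\|\xi^1\|_w\cdots\|\xi^m\|_w .
\end{equation}
In particular, if $Q$ has no term of degree $<m$ and $\|\xi\|_w\leq2\eps$, then
\begin{equation}\label{eval}
|Q(\xi)|\leq C[Q]_\Theta\,\eps^m\kappa^{2-m},\qquad
|\dd Q(\xi)h|\leq C[Q]_\Theta\,\eps\|h\|_w .
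\end{equation}
\end{lemma}

\begin{proof}
In \eqref{bracket} the multi-index $(\bar j,\lb)$ has zero momentum, so
$\jp j\leq m'\jp\ell$ for some entry $\ell$ of $\lb$. Hence
$\mu_l(\kb,j)\leq m'\mu_l(\kb,\lb)$ for $l=1,3$, and
$\Theta(\kb,j)\leq C\Theta(\kb,\lb)$ by \eqref{doubling}. Since $\Theta$ is
symmetric, this gives \eqref{bracket2}, even if all the terms of \eqref{bracket} are
replaced by their absolute values.

For \eqref{multi} we may, by symmetry, restrict the sum to
$\jp{a_1}\geq\dots\geq\jp{a_m}$. The momentum condition gives
$\jp{a_1}\leq m\jp{a_2}$, hence
$$
\Theta(\kb)\leq C\,w(\jp{a_1})\,w(\jp{a_2})\prod_{l\geq3}v(\jp{a_l}).
$$
Once the signs and $a_3,\dots,a_m$ are fixed, $a_1$ and $a_2$ determine each other.
By the Cauchy--Schwarz inequality, the sum over these two indices contributes at
most $\|\xi^1\|_w\|\xi^2\|_w$. By \eqref{compare}, each of the other indices
contributes
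$$
\sum_av(\jp a)|\xi^l_a|\leq\sum_a\jp a^{-s_0}w(\jp a)|\xi^l_a|\leq C\|\xi^l\|_w,
$$
because $s_0>d/2$. Finally, \eqref{eval} follows from \eqref{multi} and
$\eps\leq\kappa$.
\end{proof}

We consider the sequences $g$ of one of the two forms
\begin{equation}\label{choices}
g_b=w(\jp b)^2,\qquad\text{or}\qquad
g_b=\jp a^{3s}\,\mathbf 1_{\jp b=\jp a}\quad\text{with }\jp a\leq N,
\end{equation}
the second one only in case (ii). Thus $I_g$ is either $\|\xi\|_w^2$ or
$\jp a^{3s}J_a$. For both forms, $g_b$ depends only on $\jp b$ and
$0\leq g_b\leq w(\jp b)^2$. All the constants below are uniform in $g$. The next
lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $g$ be as in \eqref{choices}. If $\kb\in\M_m$ with $3\leq m\leq n$ and
$|\omega(\kb)|<\kappa$, then
$$
|g(\kb)|\leq C\eta\,\Theta(\kb).
$$
\end{lemma}

\begin{proof}
We order the entries so that $\mu_l:=\mu_l(\kb)=\jp{a_l}$. If $\kb$ is resonant, then
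$g(\kb)=0$. If $\mu_3>N$, then $v(\mu_3)=\eps^{-r}$ and
$$
|g(\kb)|\leq m\,w(\mu_1)^2=m\,\eps^r\Theta(\kb)\leq m\,\eta\,\Theta(\kb).
$$

Assume now that $\kb$ is not resonant and that $\mu_3\leq N$. Since
$|\omega(\kb)|<\gamma_mM^{-\alpha(m)}$, none of the cases (H1), (H2), (H3) occurs.
Therefore $\mu_1\geq\mu_2>M$ and $\delta_1=-\delta_2$. The last $m-2$ entries
contribute to $|g(\kb)|$ at most
$$
m\,w(N)^2=m\,N^{-2\rho}w(M)^2\leq m\,\eta\,w(\mu_1)^2 .
$$
The first two contribute $|g_{a_1}-g_{a_2}|$, which vanishes for the second form of
$g$. For the first form, the momentum condition gives
$\mu_1-\mu_2\leq|a_1-a_2|\leq mM$, and $\log w$ is $(s_0/L)$-Lipschitz on
$[M,\infty)$. Hence
$$
0\leq w(\mu_1)^2-w(\mu_2)^2\leq\big(1-e^{-2s_0mM/L}\big)w(\mu_1)^2
\leq2s_0m\,\eta\,w(\mu_1)^2 .
$$
We conclude with $w(\mu_1)^2\leq\Theta(\kb)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We treat positive times, the argument for negative times being the same. Let
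$t\in[0,T]$ be such that the solution exists and satisfies $\|\xi\|_w\leq2\eps$ on
$[0,t]$. We fix an integer $p\geq n$, independent of $\eps$, such that
$M^\rho\eps^p\leq\eps^{r+2}$, and we set $R=P-P_{\leq p}$. By \eqref{compare} and
Taylor's formula for $X_P$ in $\ell^2_{s_0}$, we have on $[0,t]$
\begin{equation}\label{rest}
\|X_R(\xi)\|_w\leq M^\rho\|X_R(\xi)\|_{s_0}\leq CM^\rho\|\xi\|_{s_0}^p\leq C\eps^{r+2}.
\end{equation}

\step{The modified energy}
Let $g$ be as in \eqref{choices}, let $\tau$ and $Z$ be given by Proposition
\ref{NF}, and define
$$
E=\tau^{-1}I_g=I_g+E_3+\dots+E_n,
$$
where $E_m$ is homogeneous of degree $m$. By \eqref{bracket2} we have
$[\tau^{-1}Q]_\Theta\leq C[Q]_\Theta$ for every $Q$. Since $[I_g]_\Theta\leq1$, it
follows that $[E]_\Theta\leq C$. We write
$$
\{E,H_2+P_{\leq p}\}=A+B,
$$
where $A$ gathers the terms of degree $\leq n$ and $B$ the others. As $\tau$ is an
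automorphism,
$$
A=\{E,H_2+P_{\leq n}\}_n=\tau^{-1}\{I_g,H_2+Z\}
=\tau^{-1}\sum_\kb i\,g(\kb)Z_\kb z_\kb .
$$
So $A$ has no quadratic term, and Lemma \ref{key} gives
$[A]_\Theta\leq C\eta[Z]\leq C\eta\kappa$. Since $\{E,H_2\}$ has degree at most $n$,
$B$ is the part of degree $>n$ of $\{E,P_{\leq p}\}$. Hence $[B]_\Theta\leq C\kappa$
by \eqref{bracket2}.

\step{The energy estimate}
Along the solution we have
\begin{equation}\label{identity}
E(\xi(t))-E(\xi(0))=\int_0^t\big(A(\xi)+B(\xi)+\dd E(\xi)X_R(\xi)\big)\,\dd t' .
\end{equation}
Indeed, each coordinate $\xi_a$ is $\mathcal C^1$ in time, so
$\frac{\dd}{\dd t}z_\kb=\{z_\kb,H_2\}+\dd z_\kb(\xi)X_P(\xi)$. We multiply by $E_\kb$,
integrate, and sum over $\kb$. All the series converge absolutely, with bounds
uniform on $[0,t]$, by Lemma \ref{tools} and its proof. For the term containing the
unbounded frequencies, this is because $\{E,H_2\}=A+B-\{E,P_{\leq p}\}$ has a finite
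norm $[\,\cdot\,]_\Theta$.

By \eqref{eval} and \eqref{rest}, the integrand in \eqref{identity} is bounded by
$$
C\eps^3\big(\eta+(\eps/\kappa)^{n-2}+\eps^r\big)\leq C\eta\,\eps^3,
$$
where we used $\eps/\kappa\leq\eps^{1/2}$, $n-2\geq2r$ and $\eps^r\leq\eta$. The first
bound in \eqref{eval} also gives $|(E-I_g-E_3)(\xi)|\leq C\eps^4\kappa^{-2}$. Thus
$I_g+E_3$ varies by at most $C(\eta T+\eps\kappa^{-2})\eps^3$ on $[0,t]$. In view of
\eqref{param} we obtain, for $\eps$ small enough,
\begin{equation}\label{master}
|I_g(\xi(t))-I_g(\xi(0))|\leq\eps^3+|E_3(\xi(t))|+|E_3(\xi(0))| .
\end{equation}

\step{Control of the norm}
We take $I_g=\|\xi\|_w^2$. By \eqref{eval} we have
$|E_3(\xi)|\leq C\eps^3\kappa^{-1}\leq C\eps^{5/2}$, so \eqref{master} yields
$$
\|\xi(t)\|_w^2\leq\eps^2+C\eps^{5/2}\leq2\eps^2 .
$$
This improves the assumed bound. By \eqref{compare}, the norm $\|\cdot\|_w$ is
continuous on $\ell^2_{s_0}$ and dominates $\|\cdot\|_{s_0}$. By continuity, the
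solution therefore exists and satisfies $\|\xi\|_w\leq2\eps$ on all of $[0,T]$. This
proves (i), and shows that \eqref{master} holds for every $t\leq T$.

\step{Control of the super-actions}
Here $\rho=2s$ and we take $I_g=\jp a^{3s}J_a$. By \eqref{diag} and \eqref{chi},
$$
E_3=-\{I_g,\chi_3\}
=\sum_{\kb\in\M_3,\ |\omega(\kb)|\geq\kappa}\frac{g(\kb)}{\omega(\kb)}\,(P_3)_\kb\,z_\kb .
$$
For $\kb$ in this sum, let $x=\min(\mu_1(\kb),M)$. Then $|g(\kb)|\leq3x^{3s}$. We also
have $|\omega(\kb)|\geq\gamma x^{-\alpha}$. If $x=M$, this is the condition
$|\omega(\kb)|\geq\kappa$. Otherwise it is (H1) with threshold $x$, since a
multi-index of length $3$ is never resonant. As $\alpha\leq s$ by \eqref{conds}, we get
$$
\Big|\frac{g(\kb)}{\omega(\kb)}\Big|\leq\frac3\gamma\,x^{4s}\leq\frac3\gamma\,\Theta(\kb).
$$
Hence $|E_3(\xi)|\leq\frac K2\|P_3\|_\infty\,\eps^3$ by \eqref{multi}, with $K$
depending only on $d,s_0,s$ and $\gamma$. Inserting this in \eqref{master} gives
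\eqref{actions}.
\end{proof}

\end{document}
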